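\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\theenumi)}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\proved}{\nolinebreak\mbox{ $\triangleright$}\medskip}
\newcommand{\remark}[1]{\medskip\noindent{\bf Remark #1.}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\G}{\mathcal G}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{Height Functions\\ with Integrable Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
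Dynnikov and Veselov showed that generic height functions on symmetric embeddings of classical symmetric spaces are perfect Morse functions with explicit gradient flows. We remove the symmetry assumption and find the exact range of this phenomenon. Suppose that, for some Riemannian metric on a closed submanifold of Euclidean space, the gradients of the height functions generate a finite-dimensional Lie algebra. Then all the height functions are perfect, and the submanifold is diffeomorphic to a real flag manifold. For the induced metric this happens precisely for products of symmetric submanifolds and Angenent ovals. On any other indecomposable submanifold the gradient flows have no joint invariants of finite order.
\end{abstract}

\begin{center}{\bf Introduction.}\end{center}

A Morse function is most useful when it has no more critical points than the homology demands and its gradient flow can be written down. One then gets an explicit cell decomposition with the fewest possible cells. Dynnikov and Veselov~\cite{DV} found both properties in the height functions
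$$f_a(x)=(a,x),\qquad a\in E,$$
on {\it symmetric} submanifolds $M$ of a Euclidean space $E$, that is, on submanifolds preserved by the reflections in their normal spaces. They proved that $f_a$ is perfect whenever it is a Morse function, and they integrated its flow for the classical series. On $U(n)$, for instance, the flow is a matrix Riccati equation, solved by linear-fractional transformations from $U(n,n)$.

The strongest form of this theorem known to us concerns {\it real flag manifolds}, the orbits of the isotropy representations of symmetric spaces. Their height functions are perfect~\cite{BS,TK,DKV}. For a suitable homogeneous metric the gradient flows are one-parameter subgroups of a noncompact semisimple group; see Duistermaat, Kolk and Varadarajan~\cite{DKV}, Guest and Ohnita~\cite{GO}, and Eschenburg and Mare~\cite{EM}. On a symmetric submanifold this metric is the induced one~\cite{EM}, which settles the exceptional cases left open in~\cite{DV}. In the converse direction, symmetric submanifolds have been singled out among irreducible compact symmetric spaces by having a larger transformation group (Nagano~\cite{Na}) and by having a tight equivariant embedding (Kelly~\cite{Ke}). In all these works a transitive group of isometries is given in advance.

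Here we start from an arbitrary closed submanifold. Let $g$ be a Riemannian metric on $M$, and let $w_a$ be the gradient of $f_a$. We call the height functions {\it integrable} if the fields $w_a$, $a\in E$, generate a finite-dimensional Lie algebra. This is Lie's classical condition for the equations $\dot x=w_{a(t)}(x)$ to have a superposition formula, and it holds in all the examples above. It is a condition on the whole family. We claim nothing about solving a single flow by quadratures, which on a curve, for example, is always possible.

In the first section we show that {\it integrability alone implies all the conclusions of the Dynnikov--Veselov theorem}, whatever the metric (Theorem~\ref{A}). Every height function is a perfect Morse--Bott function, its flow is given by a matrix exponential, and the resulting cells are Bruhat cells. The manifolds that occur are exactly the real flag manifolds, although the embedding and the metric need not be homogeneous. We do not classify the possible metrics.

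For the induced metric, which is the setting of~\cite{DV}, we obtain the complete list in the second and third sections. Besides the symmetric submanifolds it has one more indecomposable family, the plane curves similar to
\begin{equation}\label{oval}\tag{$*$}
\cosh x=c\cos y,\qquad |y|<\pi/2,\quad c>1 .
\end{equation}
These are the {\it Angenent ovals}, known from the curve shortening flow (see~\cite{DHS}). {\it The height functions are integrable if and only if $M$ is a product of symmetric submanifolds and Angenent ovals} (Theorem~\ref{B}).

One might hope to enlarge the list by asking only that the flows preserve some geometric structure. The fourth section shows that this gives nothing new. On an indecomposable submanifold outside the list, compositions of the flows act transitively on every connected component of the space of $k$-tuples of $r$-frames at distinct points, for all $k$ and $r$ (Theorem~\ref{C}). This may be compared with the recent theorem of Kazandjian, Mohsen and Pozzoli~\cite{KMP} that the gradients of {\it all} smooth functions generate all vector fields.

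Two ideas are borrowed. Lemma~\ref{parallel} rests on the description of the Levi-Civita connection by the fields $w_a$, familiar from stochastic analysis~\cite{ELL}. The division into finite and infinite type in the last two sections follows the theory of transitive Lie algebras of Cartan and Kobayashi--Nagano~\cite{KN,SS}.

\section{Integrable height functions are perfect.}

Throughout, $M\subset E$ is a smooth, closed, connected, embedded submanifold of dimension $n\ge1$, with tangent and normal spaces $T_x$ and $N_x$. We replace $E$ by the affine hull of $M$. Then the space $W=\{w_a\}$ is isomorphic to $E$, and it spans every $T_x$. A Morse--Bott function is {\it perfect} if its critical manifolds $C$ satisfy
\begin{equation}\label{perfect}
\sum_C\dim H_*(C;\Z_2)=\dim H_*(M;\Z_2).
\end{equation}
In this section the metric $g$ is arbitrary.

\medskip\noindent{\bf Example.} Let $M$ be any closed hypersurface with positive definite second fundamental form, and take this form as $g$. If $\nu:M\to S^n$ is the Gauss map, then $g(X,Y)=(d\nu X,Y)$, so $d\nu(w_a)$ is the tangential part of $a$. Thus $\nu$ carries the $w_a$ to conformal vector fields on the sphere, and the height functions are integrable.\medskip

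We recall some facts on flag manifolds; see~\cite{DKV,RS}. Let $\g$ be a real semisimple Lie algebra with maximal split abelian subalgebra $\mathfrak a$ and simple restricted roots $\Delta$. An element $w$ is {\it hyperbolic} if $\ad w$ is diagonalizable over $\R$; it is then conjugate to an element of the closed Weyl chamber. The flag manifold $F$ of type $\Theta\subset\Delta$ is the conjugacy class of the standard parabolic subalgebra $o=\mathfrak p_\Theta$. We assume that $\g$ acts on $F$ effectively.

\begin{enumerate}
\item[(F1)] The Bruhat cells make $F$ a CW complex with one vertex $o$. The closure of a 1-cell is the orbit $\ell_\alpha$ of $o$ under the subgroup generated by the root spaces $\g_{\pm\alpha}$, for some $\alpha\in\Delta\setminus\Theta$.
\item[(F2)] The components of the zero set of a hyperbolic element on $F$ satisfy~\eqref{perfect}. If the zeros are isolated, the stable and unstable manifolds are the cells of two opposite Bruhat decompositions, and they meet transversally.
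\end{enumerate}

Assume now that $W$ generates a finite-dimensional Lie algebra $\g$. Its flows generate a connected Lie group $G$, acting on $M$ transitively and effectively. Let $\h_x$ be the isotropy subalgebra of $x$. We give $\g$ the bracket of $G$, so that the linearization of $w\in\h_x$ at $x$ is the operator $\ad w$ on $\g/\h_x=T_x$. For $w=w_a$ this is the Hessian of $f_a$, and hence is self-adjoint.

\begin{lemma}\label{cover}
The algebra $\g$ is semisimple, the subalgebras $\h_x$ are parabolic, and $\pi:x\mapsto\h_x$ is a finite covering of a flag manifold $F$.
\end{lemma}

\proof By Sard's theorem some $f_a$ is a Morse function. Let $x$ be its maximum point and put $w=w_a$. The spectrum of $\ad w$ on $\g/\h_x$ is negative. If $v$ normalizes $\h_x$, then $[w,v]\in\h_x$, and so $v\in\h_x$. Thus $\h_x$ is its own normalizer, and $\pi$ is a finite covering of a compact orbit $F$ in a Grassmannian of $\g$.

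Let $\mathfrak i$ be an abelian ideal. For $v\in\mathfrak i$ we have $(\ad v)^2=0$, so every trajectory of $\exp(tv)$ in the Grassmannian tends to a fixed point. Taking such limits successively for a basis of $\mathfrak i$, we find a point $\h_y\in F$ normalized by $\mathfrak i$. Then $\mathfrak i\subset\h_y$, and $\mathfrak i=0$ by effectiveness. So $\g$ is semisimple.

Finally, $\h_x$ contains the generalized eigenspaces of $\ad w$ with $\mathrm{Re}\,\lambda\ge0$. Their sum is the parabolic subalgebra defined by the hyperbolic part of $w$. Hence $\h_x$ is parabolic.\proved

\begin{lemma}\label{hyp}
Every $w\in W$ is hyperbolic.
\end{lemma}

\proof Let $w=w_a=h+e+\nu$ be the decomposition into commuting hyperbolic, elliptic and nilpotent parts, and put $v=e+\nu$. The sum $\bar f$ of $f_a$ over the fibres of $\pi$ increases strictly along the nonconstant trajectories of $w$ on $F$.

Let $K\ne\emptyset$ be the zero set of $h$ on $F$, and let $y\in K$. In Pl\"ucker coordinates $\exp(t\nu)y$ is polynomial in $t$, so it has the same limit $y_\infty$ as $t\to+\infty$ and as $t\to-\infty$. Choose $t_k\to+\infty$ with $\exp(t_k\ad e)\to1$. Then $\exp(\pm t_kw)y\to y_\infty$, so $\bar f$ is constant on the trajectory of $y$. Hence $w$ and $v$ vanish at $y$. The linearization of $w$ at $y$ is diagonalizable over $\R$, so that of $v$ is zero.

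Thus $v$ belongs to the set $\mathfrak i$ of elements of the centralizer $\mathfrak z(h)$ whose 1-jets vanish along $K$. This set is an ideal of $\mathfrak z(h)$. Bracketing with an element of $\mathfrak i$ raises the order of vanishing at $y$ of the analytic fields of $\g$, so $\mathfrak i$ consists of ad-nilpotent elements. By Engel's theorem $\mathfrak i$ is orthogonal to $\mathfrak z(h)$ for the Killing form. This form is nondegenerate on $\mathfrak z(h)$, so $v=0$.\proved

The next lemma is an analogue of Ozawa's theorem on taut submanifolds~\cite{Oz}.

\begin{lemma}\label{heredity}
Every $f_a$ is a Morse--Bott function. If $C$ is one of its critical manifolds, then the gradient of $f_b|_C$ for the metric $g|_C$ is the restriction of $w_b^0$, the component of $w_b$ in the kernel of $\ad w_a$. In particular, the height functions on $C$ are integrable.
\end{lemma}

\proof At a critical point $x$ choose an $\ad w_a$-invariant complement to $\h_x$. In the chart $y\mapsto\exp(y)x$ on this complement the field $w_a$ is linear, which gives the first claim. Write $w_b=\sum w_b^\lambda$ as a sum of eigenvectors of $\ad w_a$. For $x\in C$ the vector $w_b^\lambda(x)$ lies in the $\lambda$-eigenspace of the Hessian. So it is tangent to $C$ for $\lambda=0$ and orthogonal to $C$ otherwise.\proved

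\begin{lemma}\label{inj}
The covering $\pi$ is one-to-one.
\end{lemma}

\proof We use induction on $n$. Let $C$ be a critical manifold of $f_a$, $a\ne0$. By Lemma~\ref{heredity}, the Lie algebra generated by the height functions on $C$ is the restriction of a subalgebra of $\g$. Points of $C$ with the same isotropy in $\g$ therefore have the same isotropy in this algebra, and by induction they coincide. So $\pi|_C$ is injective. Consequently, if a nonzero $w\in W$ vanishes on a loop in $F$, then all lifts of this loop are closed.

Take for $o=\mathfrak p_\Theta$ the image of a nondegenerate maximum of a height function, with gradient $w_0$. Suppose first that for every $\alpha\in\Delta\setminus\Theta$ some nonzero $w\in W$ is conjugate to an element $H\in\mathfrak a$ with $\alpha(H)=0$. Such an $H$ vanishes on $\ell_\alpha$, so $w$ vanishes on a translate of $\ell_\alpha$. By (F1), all lifts of a set of generators of $\pi_1(F)$ are closed, and $\pi$ is one-to-one because $M$ is connected.

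Suppose now that there is no such $w$ for some $\alpha\in\Delta\setminus\Theta$. Let $\q\supset\mathfrak p_\Theta$ be the maximal parabolic subalgebra of type $\Delta\setminus\{\alpha\}$. A nonzero $w\in W\cap\q$ is conjugate, under the normalizer of $\q$, to an element $H\in\mathfrak a$ with $\beta(H)\ge0$ for all simple $\beta\neq\alpha$. If its spectrum on $\g/\q$ is nonpositive, then $\alpha(H)\ge0$, and the largest eigenvalue is $-\alpha(H)\neq0$. Hence the elements with negative spectrum on $\g/\q$ form an open and closed subset of $(W\cap\q)\setminus\{0\}$. This subset contains $w_0$ but not $-w_0$, so $\dim(W\cap\q)=1$. Since $W+\q=\g$,
$$n+1\le\dim W=\dim\g/\q+1\le n+1 .$$
Thus $\q=\mathfrak p_\Theta$, and $M$ is a hypersurface.

Every nonzero $w\in W$ is conjugate to a dominant $H$ with $\alpha(H)>0$. So it has exactly one zero $s(w)\in F$ with negative spectrum. The map $s$ is continuous. It is injective on the unit sphere of $W$, because $W\cap\h_y$ is a line for each $y$. By invariance of domain it is a homeomorphism $S^n\to F$. For $n\ge2$ we are done. For $n=1$ we see that every critical point of every $f_a$, $a\ne0$, is nondegenerate. Then $M$ is a simple closed plane curve with nonvanishing curvature, so it is convex. The local maxima of $f_a$ form the fibre $\pi^{-1}(s(w_a))$, and there is only one of them.\proved

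Combining the four lemmas with (F2), we obtain the first main result.

\begin{theorem}\label{A}
Let the height functions on $M\subset E$ be integrable for some Riemannian metric. Then
\begin{enumerate}
\item $\g$ is semisimple, and $x\mapsto\h_x$ is a diffeomorphism of $M$ onto a real flag manifold of $\g$;
\item every height function is a perfect Morse--Bott function;
\item the gradient flow of $f_a$ is given by $\h_{x(t)}=e^{t\ad w_a}\h_{x(0)}$, where $\ad w_a$ is diagonalizable over $\R$;
\item if $f_a$ is a Morse function, its stable and unstable manifolds meet transversally, and they are the cells of two opposite Bruhat decompositions.
\end{enumerate}
\end{theorem}

By \cite[Theorem 4.1]{EM}, every real flag manifold occurs.

\remark1 Embeddings cannot be replaced by immersions. For the sphere immersed as a double cover of the Veronese variety, the gradients generate $\mathfrak{sl}_{n+1}(\R)$, but a Morse height function has $2n+2$ critical points.

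\section{Gradient flows and shape operators.}

From now on $g$ is the induced metric, so $w_a=a^\top$ is the tangential part of $a$. For an orthonormal basis $\{\varepsilon_i\}$ of $E$ we have
\begin{equation}\label{cometric}
g^{-1}=\sum_i w_{\varepsilon_i}\otimes w_{\varepsilon_i}.
\end{equation}
Let $\II$ be the second fundamental form, $A_\xi$ the shape operators, and $C_\xi(X)=(\nabla_XA)_\xi$. By the Codazzi equation the form $(C_\xi(X)Y,Z)$ is totally symmetric. Differentiating $a=a^\top+a^\perp$ gives
\begin{equation}\label{jets}
\nabla_Xw_a=A_{a^\perp}X,\qquad \nabla^2_{X,Y}w_a=C_{a^\perp}(X)Y-A_{\II(X,a^\top)}Y .
\end{equation}

By Ferus~\cite{Fe}, $M$ is symmetric if and only if $\nabla\II=0$. In this case the height functions are integrable \cite[Theorem 5.1]{EM}. There are further examples in dimension one.

\begin{proposition}\label{curves}
The height functions on a closed curve are integrable if and only if it is a circle or an Angenent oval.
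\end{proposition}

\proof Suppose that they are integrable. By Theorem~\ref{A}, $\g=\mathfrak{sl}_2(\R)$ acts on $M=\R P^1$, and the Killing form is positive on $W$. So $\dim W=2$, and $W$ is the complement in a Cartan decomposition. In a suitable coordinate $\theta\in\R/2\pi\Z$ it is spanned by $\cos\theta\,\partial_\theta$ and $\sin\theta\,\partial_\theta$. By the singular value decomposition we can shift $\theta$ and choose orthonormal coordinates $x,y$ in $E$ whose gradients are
$$\alpha\cos\theta\,\partial_\theta,\qquad\beta\sin\theta\,\partial_\theta,\qquad \alpha\ge\beta>0 .$$
By~\eqref{cometric}, $g=d\theta^2/\rho$ with $\rho=\alpha^2\cos^2\theta+\beta^2\sin^2\theta$. Hence
$$dx=\alpha\cos\theta\,d\theta/\rho,\qquad dy=\beta\sin\theta\,d\theta/\rho .$$
For $\alpha=\beta$ this is a circle. Otherwise put $\delta^2=\alpha^2-\beta^2$. Up to a translation,
$$\tanh\delta x=\frac\delta\alpha\sin\theta,\qquad \tan\delta y=-\frac\delta\beta\cos\theta,\qquad |\delta y|<\frac\pi2 .$$
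Thus $\cosh\delta x=\alpha/\sqrt\rho$ and $\cos\delta y=\beta/\sqrt\rho$. After rescaling, this is~\eqref{oval} with $c=\alpha/\beta$. Conversely, these formulas parametrize the oval and show that its gradient fields are the ones above.\proved

So on an oval every nonzero flow has the form $\dot\theta=r\sin(\theta-\theta_0)$, and it multiplies $\tan\frac12(\theta-\theta_0)$ by $e^{rt}$.

Now let $M$ be arbitrary. Let $\G$ be the group generated by the flows of the $w_a$; it is transitive on $M$. Let $\hat\g$ be the Lie algebra generated by the fields $\gamma_*w_a$, $\gamma\in\G$. In the integrable case $\G=G$ and $\hat\g=\g$. Put
$$\s_x=\{\nabla v(x):v\in\hat\g\}\subset\mathfrak{gl}(T_x).$$
For $u\in T_x$, formula~\eqref{jets} gives
\begin{equation}\label{transvection}
w_u(x)=u,\qquad \nabla w_u(x)=0 .
\end{equation}
Subtracting such a field from $v$, we see that $\s_x$ is the linear isotropy algebra of $\hat\g$ at $x$.

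\begin{lemma}\label{parallel}
The algebras $\s_x$ form a parallel subbundle $\s\subset\mathrm{End}\,TM$. It contains the operators $A_\xi$ and $C_\xi(X)$, and the curvature operators $R(u,v)$.
\end{lemma}

\proof The family $\s_x$ is $\G$-invariant, so it is a smooth subbundle. The Lie derivative of a section $B$ along $w_u$ is again a section. By~\eqref{transvection} it equals $\nabla_uB$ at $x$. So $\s$ is parallel. For $\xi\in N_x$, the section $\nabla w_\xi$ has value $A_\xi$ and derivative $C_\xi$ at $x$. Finally, by~\eqref{jets} and the Gauss equation, the commutator of the vector fields $w_u$ and $w_v$ has derivative at $x$ equal to
$$X\mapsto A_{\II(X,u)}v-A_{\II(X,v)}u=-R(u,v)X.\ \triangleright$$

We call $M$ {\it indecomposable} if it is not a product $M_1\times M_2$ in an orthogonal sum $E_1\oplus E_2$, with factors of positive dimension. For a product, $W=W_1\oplus W_2$ and the summands commute. So the height functions on a product are integrable exactly when they are integrable on both factors.

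\begin{lemma}\label{irr}
If $M$ is indecomposable and not symmetric, then $\s_x$ acts on $T_x$ absolutely irreducibly.
\end{lemma}

\proof Consider the parallel bundle of Lie algebras $\s'=\s\cap\s^T$. It contains all the operators listed in Lemma~\ref{parallel}. By the Ambrose--Singer theorem it contains the holonomy algebra. A proper nonzero $\s'_x$-invariant subspace therefore extends to a parallel distribution $D$ on the universal cover of $M$, with $\II(D,D^\perp)=0$. By de Rham's theorem the cover is a Riemannian product. By Moore's lemma~\cite{Mo}, an isometric immersion of a product whose second fundamental form has no mixed terms is a product of immersions into orthogonal subspaces $E_1,E_2$. The images of the factors are submanifolds, being fibres of the constant rank projections $M\to E_i$. This contradicts indecomposability, so $\s'_x$ is irreducible.

Suppose that it is not absolutely irreducible. Its commutant is then a division algebra other than $\R$, closed under transposition, whose symmetric elements are scalars. So the commutant contains an orthogonal complex structure $J$. The symmetric form $c(X,Y,Z)=(C_\xi(X)Y,Z)$ changes sign when $J$ is moved from one argument to another. Hence
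$$c(JX,Y,Z)=-c(X,JY,Z)=c(X,Y,JZ)=-c(JX,Y,Z),$$
and $c=0$. Since $\s'$ is parallel, this holds at every point, and $M$ is symmetric.\proved

\section{Classification of the integrable embeddings.}

Suppose that $M$ is indecomposable and not symmetric, that $n\ge2$, and that its height functions are integrable. We shall reach a contradiction. By~\eqref{cometric}, the metric and the embedding are analytic on the flag manifold $M$. So it is enough to prove that $\nabla\II=0$ on a nonempty open set.

By Lemma~\ref{irr}, the parabolic subalgebra $\h_x$ acts absolutely irreducibly on $\g/\h_x$. Hence $\g$ has simple complexification, and the grading defined by $\h_x$ has depth one:
$$\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \h_x=\g_0\oplus\g_1,\qquad T_x=\g_{-1},\qquad \s_x=\g_0 .$$
In the chart $y\mapsto\exp(y)x$, $y\in\g_{-1}$, the three summands consist of constant, linear and quadratic fields. Let $\Gamma(X,Y)$ denote the Christoffel symbols at the origin. By~\eqref{transvection},
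\begin{equation}\label{gamma}
\Gamma(X,u)=-\partial_Xw_u(0).
\end{equation}
So $\Gamma$ belongs to the prolongation $\g_0^{(1)}$, the space of symmetric bilinear maps $T_x\times T_x\to T_x$ that lie in $\g_0$ when one argument is fixed.

For $\xi\in N_x$ the element $w_\xi\in\h_x$ is hyperbolic, so the grading can be chosen with $w_\xi\in\g_0$. Then $w_\xi$ is the linear field $A=A_\xi$, and its second covariant derivative at the origin is
\begin{equation}\label{cubic}
C_\xi(X)Y=\Gamma(AX,Y)+\Gamma(X,AY)-A\Gamma(X,Y).
\end{equation}

We use the following theorem (see \cite[Theorem 5.2]{Ya}). For a grading of depth one of a complex simple Lie algebra, the map sending $Z\in\g_1$ to $[[Z,X],Y]$ identifies $\g_1$ with $\g_0^{(1)}$, unless $\g_0=\mathfrak{gl}(\g_{-1})$. In our real setting the exception is $\g=\mathfrak{sl}_{n+1}(\R)$, $M=\R P^n$. We call it the projective case.

\begin{proposition}\label{nonproj}
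Outside the projective case, $\nabla\II=0$ on the nonempty open set of points at which some shape operator is positive definite.
\end{proposition}

\proof Let $x$ be such a point. Suppose first that $M$ is a hypersurface, with shape operator $A>0$. The operators $R(u,v)=Au\wedge Av$ span $\mathfrak{so}(T_x)$. If $A$ were not scalar, $A$ and $\mathfrak{so}(T_x)$ would generate $\mathfrak{gl}(T_x)$. So $M$ is umbilic near $x$, and $\nabla\II=0$ there.

Now let $\dim N_x\ge2$. If $A_\xi=0$, then $w_\xi$ vanishes in the chart above, and so $\xi=0$. Thus the closure of the open convex cone $\{\xi:A_\xi>0\}$ contains no line, and its boundary spans $N_x$. It suffices to prove that $C_\xi=0$ when $A=A_\xi\ge0$ and $Ay=0$ for some $y\ne0$.

Regard $\Gamma$ as an element of $\g_1$. Then~\eqref{cubic} says that
$$C_\xi(X)=[Z,X],\qquad Z=-[A,\Gamma]\in\g_1 .$$
In particular, every $[Z,X]$ is a symmetric operator on $T_x$. Since $\g_1$ is dual to $\g_{-1}$, the element $Z$ is a sum of eigenvectors of $\ad A$ with negative eigenvalues. The same is true of $[Z,y]$. So this operator is both nilpotent and symmetric, and $[Z,y]=0$.

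Suppose that $Z\ne0$. By the graded Jacobson--Morozov theorem there is an $\mathfrak{sl}_2$-triple $(Z,h,X_0)$ with $h\in\g_0$ and $X_0\in\g_{-1}$. We have $(\ad Z)^3=0$ and $[X_0,\g_{-1}]=0$, so the $h$-weights on $\g_{-1}$ lie in $\{0,-1,-2\}$. A vector $X$ of weight $-1$ would give a nonzero operator $[Z,X]$ of weight $1$, which would be both nilpotent and symmetric. So only $0$ and $-2$ occur, and the faithful algebra $\g_0$ has no odd weights. It has no vector of weight $-2$ either, since $(\ad Z)^2\g_0=0$. Therefore $\g_0$ preserves the zero weight space of $\g_{-1}$, which is $\{X:[Z,X]=0\}$. This space contains $y$ but not $X_0$, contrary to irreducibility.\proved

For the projective case we first symmetrize the fields $w_a$. In the next lemma the metric need not be the induced one.

\begin{lemma}\label{sym}
Let $P(V)=\R P^n$ be embedded in $E$, and let it carry a metric for which all the fields $w_a$ are induced by linear operators on $V$. Then these operators are symmetric with respect to one scalar product on $V$.
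\end{lemma}

\proof Let $\hat W$ be the space of all these operators; it contains $I$. They are diagonalizable over $\R$ by Lemma~\ref{hyp}. For $n=1$ the claim was shown at the beginning of the proof of Proposition~\ref{curves}. We proceed by induction, with $n\ge2$.

For a nonzero $x\in V$ we have $\hat Wx=V$. Put $\hat W_x=\{\eta\in\hat W:\eta x=0\}$. Then $\dim\hat W_x=\dim E-n\ge2$, because $\R P^n$ does not embed in $\R^{n+1}$ (Hopf~\cite{Ho}). Every $\eta\in\hat W_x$ induces on $V/\R x$ a Hessian operator, which is self-adjoint for $g$. We work on an open set of vectors $x$ for which some $\eta_0\in\hat W_x$, depending smoothly on $x$, induces a positive operator. Define the covector $p=p_x$ by $p\eta_0=0$ and $p(x)=1$.

\smallskip
{\it Step 1: a bilinear form.} For $\eta\in\hat W_x$ put $U_t=\ker(\eta-t\eta_0)$. Since $\eta-t\eta_0$ is diagonalizable, $U_t/\R x$ is the kernel of the operator it induces on $V/\R x$. Two quadratic forms, one of them definite, can be diagonalized simultaneously, so the $U_t$ span $V$. On $U_t$ we have $p\eta=tp\eta_0=0$. Hence $p\eta=0$ for all $\eta\in\hat W_x$. We can therefore define a bilinear form $S=S_x$ on $V$ by
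$$S(wx,z)=p(wz),\qquad w\in\hat W .$$
It satisfies $S(x,\cdot)=S(\cdot,x)=p$. Differentiating its definition with respect to $x$ in the direction $y$ gives
\begin{equation}\label{dS}
(\partial_yS)(wx,z)+S(wy,z)=(\partial_yp)(wz).
\end{equation}

{\it Step 2: the form $S(\eta_0y,z)$ is symmetric and positive definite on $V/\R x$.} Choose $\eta$ not proportional to $\eta_0$, so that all $U_t\neq V$. Let $y\in U_t$ and $z\in U_{t'}$. Then $S((\eta-t\eta_0)y,z)=0$ trivially, and $S((\eta-t'\eta_0)y,z)=0$ by~\eqref{dS}. So $S(\eta_0y,z)=0$ for $t\ne t'$. It remains to consider a single space $U=U_t$ with $\dim U\ge2$.

Let $\Pi$ be the projection onto $U$ along the image of $\eta-t\eta_0$. The subspace $P(U)$ is a critical manifold. By Lemma~\ref{heredity}, its gradient fields are induced by the operators $\Pi w|_U$. By induction these are symmetric for a scalar product $\langle\,,\rangle$ on $U$, which we normalize by $\langle x,x\rangle=1$. The operator $\Pi\eta_0|_U$ induces on $U/\R x$ an orthogonal compression of a positive operator. So its kernel is $\R x$ and its other eigenvalues are positive. By Step 1, $p=p\Pi$. Thus $p|_U$ annihilates the image of $\Pi\eta_0|_U$, and so $p|_U=\langle x,\cdot\rangle$. For $z\in U$ we get
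$$S(wx,z)=\langle x,\Pi wz\rangle=\langle\Pi wx,z\rangle .$$
Hence $S(\eta_0y,z)=\langle\Pi\eta_0y,z\rangle$ on $U$, which proves the claim. It also follows that $S$ is nondegenerate.

\smallskip
{\it Step 3: symmetry of $S$.} We have
\begin{equation}\label{dp}
(\partial_yp)(v)=S(v,y)-2p(y)p(v).
\end{equation}
For $v\in\eta_0V=\ker p$ this follows from~\eqref{dS} and Step 2, and for $v=x$ it follows from $p_x(x)=1$. Put $\Omega_w(y,z)=S(wy,z)-S(wz,y)$. Then~\eqref{dS} becomes
\begin{equation}\label{dS2}
(\partial_yS)(wx,z)=-\Omega_w(y,z)-2p(y)S(wx,z).
\end{equation}
Differentiate~\eqref{dp} in the direction $z$, and then take $v=wx$. Up to terms symmetric in $y$ and $z$, the result is $\Omega_w(y,z)-2S(y,z)p(wx)$. Second derivatives commute, so
$$\Omega_w=p(wx)\,\Omega_I .$$
Substitute this in~\eqref{dS2}. Since $p=S(\cdot,x)$ and $\Omega_I(y,x)=0$, taking the trace with respect to $S$ gives
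$$\partial_y\log|\det S|=-2(n+1)p(y).$$
So the 1-form $p$ is closed. By~\eqref{dp} this means that $\Omega_I=0$. Hence all the $\Omega_w$ vanish, that is, $S$ is symmetric and all $w\in\hat W$ are symmetric with respect to it. Finally, $S(x,x)=1$, and Step 2 shows that $S$ is positive on each eigenspace of $\eta_0$ in $\ker p$. So $S$ is positive definite.\proved

\begin{proposition}\label{proj}
In the projective case, $\nabla\II=0$ at the critical points of Morse height functions. These points contain a nonempty open set.
\end{proposition}

\proof The second claim holds because Morse height functions form an open set. For the first, Lemma~\ref{sym} lets us regard the $w_a$ as traceless symmetric matrices. Let $f_\xi$ be a Morse function. Choose an orthonormal basis $e_0,\dots,e_n$ in which $w_\xi$ is diagonal; its eigenvalues $\lambda_j$ are distinct. Define vectors $v_{jk}=v_{kj}\in E$ by $(v_{jk},a)=(w_a)_{jk}$.

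At the critical point $[e_j]$ use the chart $y\mapsto[e_j+y]$, $y\perp e_j$. There
$$w_a=\sum_{m\ne j}\Big((v_{jm},a)+\sum_{k\neq j}(v_{km}-\delta_{km}v_{jj},a)\,y_k+O(|y|^2)\Big)\partial_m .$$
The linearization of $w_\xi$ is self-adjoint, with distinct eigenvalues $\mu_k=\lambda_k-\lambda_j$. So $g$ is diagonal at the origin. By~\eqref{cometric}, the vectors $v_{jk}$, $k\ne j$, form an orthogonal basis of the tangent space, and $g_{kk}=1/q_{jk}$, where $q_{jk}=|v_{jk}|^2$. Applying~\eqref{gamma} to $u=v_{jl}/q_{jl}$, we find
$$t^j_{klm}:=-\Gamma^m_{kl}=(v_{km}-\delta_{km}v_{jj},\,v_{jl})/q_{jl}.$$
This is symmetric in $k,m$ by the formula, and in $k,l$ because $\nabla$ has no torsion. So it is symmetric in all the lower indices. We show that it vanishes.

Let $j,k,m$ be distinct. By orthogonality at $[e_k]$ we have $t^j_{kkm}=(v_{km},v_{jk})/q_{jk}=0$. Hence also $t^j_{kmk}=0$, that is, $(v_{kk}-v_{jj},v_{jm})=0$. Interchanging $j$ and $m$ and subtracting, we get $(v_{mm}-v_{jj},v_{jm})=0$. Thus $t^j_{mmm}=0$. Here we have used $n\ge2$ to find the third index $k$.

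Let $j,k,l,m$ be distinct. The formula gives $t^j_{klm}=t^l_{kjm}$, so $t$ is symmetric in all four indices. We may therefore assume that $\lambda_j$ is neither the largest nor the smallest of the four eigenvalues. If $t^j_{klm}\ne0$, then~\eqref{cubic} and the Codazzi equation give
$$\frac{\mu_k+\mu_l-\mu_m}{q_{jm}}=\frac{\mu_k+\mu_m-\mu_l}{q_{jl}}=\frac{\mu_l+\mu_m-\mu_k}{q_{jk}}=:r .$$
Then $2\mu_k=r(q_{jl}+q_{jm})$, and similarly for $\mu_l$ and $\mu_m$. So these three numbers have the same sign, contrary to the choice of $j$.

Thus $\Gamma=0$ at $[e_j]$. For every normal vector $\eta$ at this point, the symmetric matrix $w_\eta$ has $e_j$ as an eigenvector, so the field $w_\eta$ is linear in our chart. By~\eqref{cubic}, $C_\eta=0$.\proved

Propositions \ref{nonproj} and \ref{proj} give the required contradiction. Together with Proposition~\ref{curves} and the remarks on symmetric submanifolds and products, they prove the classification.

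\begin{theorem}\label{B}
The height functions on $M\subset E$ are integrable for the induced metric if and only if $M$ is an orthogonal product in which each factor is a symmetric submanifold or an Angenent oval. In this case all the conclusions of Theorem~\ref{A} hold.
\end{theorem}

\section{Absence of invariants for all the other embeddings.}

An {\it $r$-frame} at $x$ is the $r$-jet of a local coordinate system centred at $x$. Let $M_{k,r}$ be the manifold of $k$-tuples of $r$-frames at distinct points of $M$. A $\G$-invariant function on $M_{k,r}$ is a quantity that depends on $k$ trajectories and their variations up to order $r$, and is conserved by all the height flows.

\begin{theorem}\label{C}
Let $M$ be indecomposable, and neither symmetric nor an Angenent oval. Then the fields of $\hat\g$ realize arbitrary finite jets at any finite set of points. The group $\G$ is transitive on every connected component of every $M_{k,r}$. In particular, for $n\ge2$ any $k$ distinct points can be moved to any other $k$ distinct points by a composition of gradient flows of height functions.
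\end{theorem}

\proof For $w\in W$ and $v\in\hat\g$, put $v_t=\exp(-tw)_*v\in\hat\g$. With the usual commutator of vector fields, $\dot v_t=[w,v_t]$. Let $L_x$ be the closure of the set of Taylor series at $x$ of the fields of $\hat\g$. The group $\G$ makes the algebras $L_x$ isomorphic to each other.

\smallskip
{\it Step 1: $L_x$ is infinite-dimensional.} Otherwise, for some $r$, the $r$-jet of a field of $\hat\g$ at any point determines its $(r+1)$-jet there. Then the $r$-jet of $v_t$ at $x$ satisfies a linear ordinary differential equation. So if the $r$-jet of $v$ vanishes at $x$, it vanishes along all trajectories through $x$, and by transitivity $v=0$. Thus $\dim\hat\g<\infty$, contrary to Theorem~\ref{B}.

\smallskip
{\it Step 2: $L_x$ consists of all formal vector fields.} We use Cartan's theorem~\cite{SS,GQS}. An infinite-dimensional closed transitive algebra of complex formal vector fields, with irreducible linear isotropy, consists either of all fields, or of those preserving a formal volume form or symplectic form, exactly or up to a constant factor. By Lemma~\ref{irr} this applies to the complexification of $L_x$.

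In every case but the first, each field has constant divergence with respect to some formal volume form. This gives a linear functional $\chi_x$ on $\hat\g$ which vanishes on commutators and satisfies
$$\chi_x(v)=\tr\nabla v(x)\quad\mbox{whenever }v(x)=0 .$$
Since $\s_xT_x=T_x$, the commutators and the fields vanishing at $x$ together span $\hat\g$. So these two properties determine $\chi_x$, and therefore $\chi_{\gamma x}(\gamma_*v)=\chi_x(v)$ for $\gamma\in\G$. Also $\chi_x(v)$ depends only on the 1-jet of $v$ at $x$. Hence
$$\frac d{dt}\chi_{\exp(tw)x}(v)=\frac d{dt}\chi_x(v_t)=\chi_x([w,v_t])=0,$$
and $\chi_x$ does not depend on $x$. But if $f_a$ is a Morse function, then $\chi_x(w_a)$ is negative at its maximum and positive at its minimum. So only the first case is possible.

\smallskip
{\it Step 3: two points.} Let $x\ne y$, and let $L$ be the closure of the image of $\hat\g$ in $L_x\times L_y$. These spaces are linearly compact, so $L$ projects onto both factors. The algebra of all formal vector fields has no nontrivial closed ideals. Hence either $L=L_x\times L_y$, or $L$ is the graph of a continuous epimorphism $L_x\to L_y$.

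In the latter case the preimage of the isotropy subalgebra of $L_y$ is an open subalgebra of codimension $n$ in $L_x$. A proper open subalgebra consists of fields vanishing at $x$. Indeed, a nonvanishing field equals $\partial_1$ in suitable coordinates, and its repeated commutators with fields of high order give all fields. Comparing codimensions, we see that a field of $\hat\g$ vanishes at $x$ if and only if it vanishes at $y$.

The same is then true for every pair $\gamma x,\gamma y$ with $\gamma\in\G$. Applied to the fields $w_a$, this gives $N_{\gamma x}=N_{\gamma y}$. So $w_a(\gamma x)=w_a(\gamma y)$ as vectors of $E$, and the difference $\gamma y-\gamma x$ does not depend on $\gamma$. Thus the translation by $y-x$ maps the compact set $M$ into itself, which is impossible. Therefore $L=L_x\times L_y$.

\smallskip
{\it Step 4: any number of points.} Let $L$ now be the closure of the image of $\hat\g$ in $L_{x_1}\times\dots\times L_{x_k}$. By Step 3, for $j\ne i$ it has elements with arbitrary $i$-th component and zero $j$-th component. Take iterated commutators of such elements, one for each $j\ne i$. Since $L_{x_i}$ is the closure of its derived algebra, $L$ contains the $i$-th factor. So $L$ is the whole product, which is the statement about jets.

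By Sussmann's theorem~\cite{Su}, the orbits of $\G$ on $M_{k,r}$ are immersed submanifolds, and the lifts of the fields of $\hat\g$ are tangent to them. We have shown that these lifts span every tangent space of $M_{k,r}$. So the orbits are open, and they are the connected components. For $n\ge2$ the manifold $M_{k,0}$ is connected.\proved

\begin{corollary}
For an indecomposable submanifold with the induced metric the following conditions are equivalent:
\begin{enumerate}
\item $M$ is symmetric or is an Angenent oval;
\item the height functions are integrable;
\item the group $\G$ has a non-open orbit on some $M_{k,r}$.
\end{enumerate}
\end{corollary}

Indeed, 1) and 2) are equivalent by Theorem~\ref{B}. Condition 2) implies 3) as soon as $kn>\dim G$, and 3) implies 1) by Theorem~\ref{C}.

\begin{thebibliography}{99}
\bibitem{BS} R.~Bott, H.~Samelson, Applications of the theory of Morse to symmetric spaces, Amer. J. Math. 80 (1958), 964--1029.
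\bibitem{DHS} P.~Daskalopoulos, R.~Hamilton, N.~Sesum, Classification of compact ancient solutions to the curve shortening flow, arXiv:0806.1757.
\bibitem{DKV} J.~J.~Duistermaat, J.~A.~C.~Kolk, V.~S.~Varadarajan, Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups, Compositio Math. 49 (1983), 309--398.
\bibitem{DV} I.~A.~Dynnikov, A.~P.~Veselov, Integrable gradient flows and Morse theory, arXiv:dg-ga/9506004.
\bibitem{ELL} K.~D.~Elworthy, Y.~Le~Jan, X.-M.~Li, On the geometry of diffusion operators and stochastic flows, Lecture Notes in Math. 1720, Springer, 1999.
\bibitem{EM} J.-H.~Eschenburg, A.-L.~Mare, Steepest descent on real flag manifolds, arXiv:math/0208018.
\bibitem{Fe} D.~Ferus, Symmetric submanifolds of Euclidean space, Math. Ann. 247 (1980), 81--93.
\bibitem{GO} M.~A.~Guest, Y.~Ohnita, Group actions and deformations for harmonic maps, J. Math. Soc. Japan 45 (1993), 671--704.
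\bibitem{GQS} V.~Guillemin, D.~Quillen, S.~Sternberg, The classification of the complex primitive infinite pseudogroups, Proc. Nat. Acad. Sci. USA 55 (1966), 687--690.
\bibitem{Ho} H.~Hopf, Systeme symmetrischer Bilinearformen und euklidische Modelle der projektiven R\"aume, Vierteljschr. Naturforsch. Ges. Z\"urich 85 (1940), 165--177.
\bibitem{KMP} B.~Kazandjian, O.~Mohsen, E.~Pozzoli, The Lie algebra generated by gradient vector fields, arXiv:2607.26890.
\bibitem{Ke} E.~F.~Kelly, Tight equivariant imbeddings of symmetric spaces, J. Differential Geom. 7 (1972), 535--548.
\bibitem{KN} S.~Kobayashi, T.~Nagano, On filtered Lie algebras and geometric structures I, J. Math. Mech. 13 (1964), 875--907.
\bibitem{Mo} J.~D.~Moore, Isometric immersions of Riemannian products, J. Differential Geom. 5 (1971), 159--168.
\bibitem{Na} T.~Nagano, Transformation groups on compact symmetric spaces, Trans. Amer. Math. Soc. 118 (1965), 428--453.
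\bibitem{Oz} T.~Ozawa, On critical sets of distance functions to a taut submanifold, Math. Ann. 276 (1986), 91--96.
\bibitem{RS} L.~Rabelo, L.~A.~B.~San~Martin, Cellular homology of real flag manifolds, arXiv:1810.00934.
\bibitem{SS} I.~M.~Singer, S.~Sternberg, The infinite groups of Lie and Cartan I, J. Analyse Math. 15 (1965), 1--114.
\bibitem{Su} H.~J.~Sussmann, Orbits of families of vector fields and integrability of distributions, Trans. Amer. Math. Soc. 180 (1973), 171--188.
\bibitem{TK} M.~Takeuchi, S.~Kobayashi, Minimal imbeddings of $R$-spaces, J. Differential Geom. 2 (1968), 203--215.
\bibitem{Ya} K.~Yamaguchi, Differential systems associated with simple graded Lie algebras, Adv. Stud. Pure Math. 22 (1993), 413--494.
\end{thebibliography}
\end{document}
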